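\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem*{NaC}{Notation and Convention}
\theoremstyle{remark}
\newtheorem{ques}[thm]{Question}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Image}{Image}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\length}{length}
\newcommand{\dR}{\mathbf{R}}
\newcommand{\dL}{\mathbf{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bP}{\mathbb{P}}

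\title[Perverse coherent sheaves via Quot schemes]
{Perverse coherent sheaves on codimension two blow-ups via Quot schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the blow-up $f\colon X\to Y$ of a smooth projective variety along a
smooth centre of codimension two, Koseki linked the moduli spaces of stable
sheaves on $X$ and $Y$ by a chain of moduli spaces of perverse coherent
sheaves. We give a short proof of this theorem. Two neighbouring spaces in
the chain are relative Quot schemes over a single moduli space on $Y$, and
the wall between them is read off from the map $f^*F\to f^*F(D)$, where $D$
is the exceptional divisor. As a complement, we show in every dimension that
the chain ends exactly at the moduli space on $X$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}
Our subject is the following question.

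\begin{ques}\label{question}
How does a moduli space of stable sheaves change when the underlying variety
is blown up?
\end{ques}

Nakajima and Yoshioka \cite{ny} answered it for the blow-up of a surface at a
point. Using Bridgeland's perverse coherent sheaves \cite{bri}, they defined
a notion of \emph{$m$-stability} for each integer $m\geq0$
(Definition \ref{def:stable}). The resulting moduli spaces lead from the
moduli space on the surface to the one on its blow-up, through morphisms
whose fibers are Grassmannians. Koseki extended this picture to all
dimensions.

Let $Y$ be a smooth projective variety of dimension $n\geq2$ with an ample
divisor $H$. Let $f\colon X\to Y$ be the blow-up along a smooth closed
subvariety $C$ of codimension two, with exceptional divisor $D$. Fix a Chern
character $v=(v_0,v_1,\dots)\in H^{2*}(X;\mathbb{Q})$ with
\[
r:=v_0>0,\qquad \gcd(r,\,v_1.f^*H^{n-1})=1,
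\]
and put $w^{(m)}:=f_*(v.e^{-mD}.\td_X).\td_Y^{-1}$. We write $M^H(w)$ and
$M^{f^*H-\epsilon D}(v)$ for the Gieseker moduli spaces on $Y$ and on $X$.

\begin{thm}[{Koseki \cite[Theorem 1.3]{kos}}]\label{main}
There is a diagram of projective schemes, indexed by $m\geq0$,
\begin{equation}\label{zigzag}
\vcenter{\xymatrix@C=1.2pc@R=1.5pc{
\cdots & M^m(v)\ar[ld]\ar[rd]^{\xi_m^-} & &
M^{m+1}(v)\ar[ld]_{\xi_m^+}\ar[rd] & \cdots\\
& & M^{m,m+1}(v) & &
}}
\end{equation}
with the following properties.
\begin{enumerate}
\item $M^m(v)$ is a fine moduli space for $m$-stable sheaves of Chern
character $v$. The scheme $M^{m,m+1}(v)$ is closed in $M^H(w^{(m)})$, and its
closed points correspond to sheaves, of varying Chern character, that are
both $m$-stable and $(m+1)$-stable.
\item If $v=f^*w$, then $M^0(v)\cong M^H(w)$.
\item The scheme $M^{f^*H-\epsilon D}(v)$ is the same for all small rational
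$\epsilon>0$. For all large $m$ it is an open and closed subscheme of
$M^m(v)$.
\item The scheme-theoretic fibers of $\xi_m^-$ and $\xi_m^+$ over a stable
sheaf $F$ on $Y$ are Quot schemes. They parametrize the quotients of
$f^*F(mD)$ and the subsheaves of $f^*F((m+1)D)$, respectively, that have
Chern character $v$.
\end{enumerate}
\end{thm}

The purpose of this paper is to give a simpler proof of Theorem \ref{main}.
It consists of Theorem \ref{thm:quot}, Corollaries \ref{cor:wall} and
\ref{cor:Y}, and Proposition \ref{prop:X}. The same point of view also
sharpens (3).

\begin{thm}\label{extra}
For all large $m$, the embedding $M^{f^*H-\epsilon D}(v)\subset M^m(v)$ is an
isomorphism.
\end{thm}

This was proved for $n=2$ in \cite{ny}, and for $n=3$, $v=(1,0,0,-k)$ in
\cite[Example 4.6]{kos}. The general case was left open in
\cite[Remark 4.5]{kos}.

\subsection{Difference between our proof and the earlier ones}
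The proof in \cite{kos} takes the existence of $M^m(v)$ from
\cite[Theorem 2.9]{ny}. It builds \eqref{zigzag} as a diagram of sets, using
two torsion pairs and their tilted hearts, and then compares this with a
diagram of schemes. Along the way it uses Van den Bergh's equivalence,
Orlov's semi-orthogonal decomposition, the theorem on formal functions and
Grothendieck duality. We need none of these.

{\bf Perverse coherent sheaves.}
Locally over $Y$, the variety $X$ is a divisor in $Y\times\bP^1$, and a sheaf
is perverse exactly when it is $0$-regular along $\bP^1$ in the sense of
Castelnuovo and Mumford. The Euler sequence of $\bP^1$ then takes the place
of the categorical tools.

{\bf The moduli spaces and the wall.}
A $0$-stable or $1$-stable sheaf $E$ with $F=f_*E$ comes with maps
\[
f^*F\xrightarrow{\ \alpha\ }E\xrightarrow{\ \beta\ }f^*F(D),
\]
whose composite is multiplication by the equation of $D$. If $E$ is
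$0$-stable, then $\alpha$ is surjective. If $E$ is $1$-stable, then $\beta$
is injective. In families, this identifies $M^0(v)$ and $M^1(v)$ with
relative Quot schemes over $M^H(w^{(0)})$. Their existence and projectivity,
the morphisms $\xi_0^\pm$, and statements (2) and (4) all follow at once. A
sheaf that is both $0$-stable and $1$-stable must be the image of
$f^*F\to f^*F(D)$, and this describes the wall.

{\bf Stable sheaves on $X$.}
As in \cite{kos}, statement (3) rests on the Bogomolov inequality and the
Hodge index theorem. We use them in one direct estimate, in place of a
finiteness theorem for walls.

{\bf Ideas taken from earlier work.}
The two Quot schemes in (4), the map $\beta$ for a single sheaf (obtained
there by duality), and the use of Chern characters to force a vanishing
appear in \cite[Section 5]{kos}. For surfaces, Kuhn and Tanaka
\cite[Section 3.2]{kt} already construct the moduli space of $0$-stable
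sheaves as a relative Quot scheme. A related description of both sides of the
wall, again for surfaces, is \cite[Theorem 4.1]{ny}; see also
\cite[Theorem 4.1]{kos2}. Our construction of $\beta$ uses Quillen's
resolution of a regular sheaf \cite[Section 8]{qui}, which we rederive on
$\bP^1$. The sheaf on the wall is modelled on the intermediate extension of
\cite{bbd}. The proof of Theorem \ref{extra} follows the pattern of Mumford's
regularity bound \cite[Lecture 14]{mum}.

\subsection{Plan of the paper}
Section \ref{sec:perverse} constructs the spaces $M^m(v)$, and Section
\ref{sec:wall} constructs the diagram \eqref{zigzag}. Section
\ref{sec:gieseker} treats its two ends, which completes the proof of Theorem
\ref{main}. Section \ref{sec:large} proves Theorem \ref{extra} and is not
used elsewhere.

\begin{NaC}
Schemes are of finite type over $\mathbb{C}$, sheaves are coherent, and
$s\in S$ denotes a closed point.
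\begin{itemize}
\item A \emph{family} on $Z$ over $S$ is an $S$-flat sheaf $E$ on
$Z\times S$, with members $E_s$. In moduli functors, families are taken up to
isomorphism and twisting by line bundles on $S$. We write $f$ also for
$f\times\id_S$.
\item The \emph{flatness criterion} says that a map of families that is
injective on each member is injective and has $S$-flat cokernel
\cite[Theorem 22.5]{mat}.
\item Let $\mathcal{G}$ be a family on $X$ over a projective scheme. Then
$\Quot(\mathcal{G},v)$ and $\Sub(\mathcal{G},v)$ denote the open and closed
parts of the relative Quot scheme where the quotient, respectively the
kernel, has Chern character $v$. Both are projective
\cite[Theorem 2.2.4]{hl}.
\item Gieseker semistable sheaves with fixed Chern character are bounded, and
their moduli functor is corepresented by a projective scheme. Gieseker
stability is open in families. See
\cite[Theorems 3.3.7 and 4.3.4, Proposition 2.3.1]{hl}.
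\item Slope semistable sheaves are torsion free by definition. A sheaf on $Y$
is called \emph{stable} if it is $\mu_H$-stable.
\end{itemize}
\end{NaC}

\section{Perverse coherent sheaves and their moduli spaces}
\label{sec:perverse}

For a sheaf $E$ on $X\times S$ and $k\in\mathbb{Z}$, put
\[
E(k):=E(-kD),\qquad \Gamma_k(E):=f_*(E(k)),\qquad
R_k(E):=R^1f_*(E(k)).
\]
Let $\theta\colon E(k)\to E(k-1)$ be induced by $\cO_X(-D)\subset\cO_X$, and
let $\alpha_E\colon f^*f_*E\to E$ be the adjunction map. We call $E$
\emph{generated} if $\alpha_E$ is surjective.

We can cover $Y\times S$ by products $U$ of affine open sets on which the
ideal of $C\times S$ is $(x_0,x_1)$ and
\[
f^{-1}(U)=\{\sigma=0\}\subset\bP^1_U,\qquad \sigma=x_1t_0-x_0t_1 .
\]
Here $t_0,t_1$ are the coordinates of $\bP^1$, the sheaf $\cO_{\bP^1}(1)$
restricts to $\cO(-D)$, and $\theta(t_i)=x_i$. To work \emph{locally} means
to work over such a $U$, viewing sheaves on $f^{-1}(U)$ as sheaves on
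$\bP^1_U$. We use $\Gamma_k$, $R_k$ and the word ``generated'' for any sheaf
on $\bP^1_U$, with the projection $p\colon\bP^1_U\to U$ in place of $f$.

The functors $R_k$ are right exact, since the fibers have dimension at most
one. Locally, the Euler sequence
$0\to\cO(-1)\to\cO^{\oplus2}\to\cO(1)\to0$ gives for every sheaf an exact
sequence
\begin{equation}\label{euler}
0\to\Gamma_{k-1}\xrightarrow{(t_1,-t_0)}\Gamma_k^{\oplus2}
\xrightarrow{(t_0,t_1)}\Gamma_{k+1}\to R_{k-1}\to R_k^{\oplus2}
\to R_{k+1}\to0 .
\end{equation}

\subsection{Perverse coherent sheaves on blow-ups}
Following \cite{bri}, a sheaf $E$ on $X$ is \emph{perverse} if $R^1f_*E=0$
and $\Hom(E,K)=0$ for every sheaf $K$ with $\dR f_*K=0$. The first three
lemmas are standard; compare \cite[Lecture 14]{mum}, \cite[Lemma 1.2]{ny} and
\cite[Lemma 4.1]{kos}.

\begin{lem}\label{lem:reg}
Let $E$ be a sheaf on $X\times S$ or on $\bP^1_U$.
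\begin{enumerate}
\item If $R_k(E)=0$, then $R_{k+1}(E)=0$.
\item $E$ is generated if and only if $R_{-1}(E)=0$.
\item A sheaf on $X$ is perverse if and only if it is generated.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is immediate from \eqref{euler}. Let $E'\subset E$ be the image of
the adjunction map. Then $\Gamma_0(E')=\Gamma_0(E)$, and $E'$ is generated.

(2) A generated sheaf is locally a quotient of some
$\cO_{\bP^1_U}^{\oplus N}$, so its $R_{-1}$ vanishes. Conversely, let
$R_{-1}(E)=0$. By (1) and \eqref{euler}, the map
$\Gamma_k(E)^{\oplus2}\to\Gamma_{k+1}(E)$ is onto for all $k\geq0$. Hence
$\Gamma_k(E')=\Gamma_k(E)$ for all $k\geq0$, and $E'=E$ by Serre's theorem.

(3) If $E$ is generated, then $R_0(E)=0$, and
$\Hom(E,K)\subset\Hom(f_*E,f_*K)=0$ whenever $f_*K=0$. If $E$ is perverse,
then $R_0(E)=R_0(E')=0$ gives $\dR f_*(E/E')=0$. So the map $E\to E/E'$ is
zero.
\end{proof}

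\begin{lem}\label{lem:push}
Let $E$ be a family on $X$ with $R_k(E_s)=0$ for all $s$. Then $R_k(E)=0$,
and $\Gamma_k(E)$ is a family whose formation commutes with base change in
$S$.
\end{lem}

\begin{proof}
Locally, $\Gamma_k(E)$ and $R_k(E)$ are the kernel and cokernel of the
\v{C}ech differential for the two standard charts of $\bP^1$. This is a map
of $S$-flat modules, compatible with base change. Its cokernel is coherent
and vanishes over every $s$, so it is zero. The kernel of a surjection of
flat modules is flat and commutes with base change.
\end{proof}

\begin{lem}\label{lem:pull}
Let $F$ be a family of torsion free sheaves on $Y$. Then $f^*F$ is a family,
$\ch(f^*F_s)=f^*\ch(F_s)$, and the maps
\[
F\longrightarrow\dR f_*f^*F\xrightarrow{\ \theta\ }\dR f_*(f^*F(-1))
\]
are isomorphisms.
\end{lem}

\begin{proof}
Locally $\dL f^*F$ is the complex $\sigma\colon p^*F(-1)\to p^*F$. This map
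is injective on each member, because $p^*F_s$ is torsion free. So
$\dL f^*F_s=f^*F_s$, which gives the Chern character. By the flatness
criterion, $\dL f^*F=f^*F$ and this sheaf is $S$-flat. The last claim follows
from the projection formula, since $\dR f_*\cO_X=\cO_Y$ and
$\dR f_*\cO_D(D)=0$.
\end{proof}

The next lemma supplies the counterpart of $\alpha_E$.

\begin{lem}\label{lem:beta}
Let $E$ be a sheaf on $X\times S$ with $R_0(E)=0$. Put $F=\Gamma_0(E)$ and
$F'=\Gamma_1(E)$, and let $\iota\colon F'\to F$ be induced by $\theta$. There
is a unique map $\beta_E\colon E\to f^*F(-1)$ such that the composite
\[
f^*F'\xrightarrow{\ \alpha_{E(1)}\ }E(1)\xrightarrow{\ \beta_E(1)\ }f^*F
\]
is $f^*\iota$. If $\iota$ is injective, then so is $\beta_E$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:reg}, $E(1)$ is generated. So $\beta_E$ is unique, and we
may work locally. Write $E(1)=p^*F'/K$. The map $p^*F'\to E(1)$ is bijective
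on $\Gamma_0$, so $R_0(K)=0$. By Lemma \ref{lem:reg} again, $K(1)$ is
generated by
\[
\Gamma_1(K)=\Ker\bigl(t_0\otimes F'\oplus t_1\otimes F'\to\Gamma_2(E)\bigr)
=\{\,t_0\otimes t_1e-t_1\otimes t_0e : e\in F\,\},
\]
where the second equality is \eqref{euler}. Since $\iota(t_ie)=x_ie$, the map
$p^*\iota$ sends these generators to the sections $\sigma\otimes e$. Hence
\[
(p^*\iota)(K)=\sigma\cdot p^*F(-1)=\Ker(p^*F\to f^*F).
\]
So $p^*\iota$ descends to a map $E(1)\to f^*F$, which is injective if
$p^*\iota$ is. As $p$ is flat, this holds when $\iota$ is injective.
\end{proof}

\subsection{Moduli space of $m$-stable sheaves}

\begin{defin}[\cite{ny,kos}]\label{def:stable}
A sheaf $E$ on $X$ is \emph{$m$-stable} if $E(-mD)$ is perverse and
$f_*(E(-mD))$ is stable.
\end{defin}

\begin{lem}\label{lem:stable}
Let $E$ be a sheaf on $X$.
\begin{enumerate}
\item $E$ is $m$-stable if and only if $R_{m-1}(E)=0$ and $\Gamma_m(E)$ is
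stable.
\item Suppose that $\Gamma_m(E)$ is stable. Then $\Gamma_k(E)$ is stable
whenever it is torsion free, and this is the case for all $k\leq m$.
\item If $E$ is $m$-stable or $(m+1)$-stable, then $R_m(E)=0$ and
$\Gamma_m(E)$ is stable. If moreover $\ch(E)=v$, then
$\ch(\Gamma_m(E))=w^{(m)}$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is Lemma \ref{lem:reg}. All the $\Gamma_k(E)$ agree outside $C$, and
stability of a torsion free sheaf can be tested outside a subset of
codimension two. Also $\Gamma_{k-1}(E)$ embeds locally in
$\Gamma_k(E)^{\oplus2}$, by \eqref{euler}. This proves (2). Part (3) follows
from (1), (2), Lemma \ref{lem:reg}(1) and Grothendieck--Riemann--Roch.
\end{proof}

The class $w^{(m)}$ has rank $r$ and degree $v_1.f^*H^{n-1}$, which are
coprime. So $M^H(w^{(m)})$ parametrizes exactly the stable sheaves $F$ of
this class. By \cite[Theorem 4.6.5]{hl}, it carries a universal family
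$\cF_m$ provided that the integers $\chi([F]\cdot B)$, $B\in K(Y)$, have no
common factor. This condition holds: the class of a point gives $r$, and
$B=(1-[\cO_Y(-H)])^{n-1}$ gives the degree plus $r\chi(B)$.

\begin{thm}\label{thm:quot}
The moduli functor of $m$-stable sheaves with Chern character $v$ is
represented by a projective scheme $M^m(v)$, and
\[
M^m(v)\cong\Quot(f^*\cF_m(mD),v),\qquad
M^{m+1}(v)\cong\Sub(f^*\cF_m((m+1)D),v).
\]
In both cases the projection to $M^H(w^{(m)})$ sends $E$ to $\Gamma_m(E)$.
\end{thm}

\begin{proof}
We show that the two Quot schemes represent the two moduli functors. After
twisting by $\cO(-mD)$ we may assume $m=0$.

A morphism $S\to M^H(w^{(0)})$ is a family $F$ of stable sheaves, up to
isomorphism and twisting. Automorphisms of $F$ are units of $\cO_S$
\cite[Lemma 4.6.3]{hl}, so they preserve all subsheaves of $f^*F$. Thus the
$S$-points of the two Quot schemes are the pairs
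\[
(F,\ q\colon f^*F\twoheadrightarrow E),\qquad\text{respectively}\qquad
(F,\ j\colon E\hookrightarrow f^*F(-1)),
\]
up to isomorphism and twisting. Here $E$ is a family with $\ch(E_s)=v$, and
$j$ has flat cokernel.

Let $T$ be the kernel of $q$, respectively the cokernel of $j$. In both cases
we have a short exact sequence of families, which stays exact on each member.
By Lemma \ref{lem:pull} and Grothendieck--Riemann--Roch,
\[
\ch(\Gamma_0(T_s))-\ch(R_0(T_s))=w^{(0)}-w^{(0)}=0 .
\]
A sheaf on $Y$ with zero Chern character is zero. So if one of
$\Gamma_0(T_s)$ and $R_0(T_s)$ vanishes for each $s$, then both do, and Lemma
\ref{lem:push} gives
\begin{equation}\label{vanish}
\dR f_*T_s=0\ \text{ for all $s$},\qquad \dR f_*T=0 .
\end{equation}

\emph{Quotients.} Let $E$ be a family of $0$-stable sheaves with Chern
character $v$. By Lemmas \ref{lem:push} and \ref{lem:stable}, $f_*E$ is a
family of stable sheaves of class $w^{(0)}$, and $R_{-1}(E)=0$. So $\alpha_E$
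is surjective, and $(f_*E,\alpha_E)$ is an $S$-point.

Conversely, take an $S$-point $(F,q)$. Then $\Gamma_0(T_s)$ is a subsheaf of
$f_*f^*F_s=F_s$ of rank zero, so it vanishes. By \eqref{vanish}, $q$ induces
isomorphisms $F\cong f_*E$ and $F_s\cong f_*E_s$. Under them, $q=\alpha_E$
and $q_s=\alpha_{E_s}$. So each $E_s$ is $0$-stable, and the two
constructions are mutually inverse.

\emph{Subsheaves.} Let $E$ be a family of $1$-stable sheaves with Chern
character $v$. By Lemmas \ref{lem:push} and \ref{lem:stable}, $R_0(E)=0$, and
$F=\Gamma_0(E)$ and $F'=\Gamma_1(E)$ are families of stable sheaves that
commute with base change. Hence $\beta_E$ is defined and restricts to
$\beta_{E_s}$. The map $\iota_s\colon F'_s\to F_s$ is injective, because it
is an isomorphism outside $C$ and $F'_s$ is torsion free. By Lemma
\ref{lem:beta} and the flatness criterion, $(F,\beta_E)$ is an $S$-point.

Conversely, take an $S$-point $(F,j)$. Then $R_0(T_s)$ is a quotient of
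$R_0(f^*F_s(-1))=0$. By \eqref{vanish} and Lemma \ref{lem:pull}, $j$ induces
isomorphisms $\dR f_*E\cong F$ and $\dR f_*E_s\cong F_s$. Moreover
$\Gamma_1(E_s)\subset f_*f^*F_s=F_s$ is torsion free. So each $E_s$ is
$1$-stable, by Lemma \ref{lem:stable}. Since $j$ commutes with $\theta$, the
map $\Gamma_1(j)\colon\Gamma_1(E)\to f_*f^*F=F$ is $\iota$. By adjunction
this says $j(1)\circ\alpha_{E(1)}=f^*\iota$, that is, $j=\beta_E$. Again the
two constructions are mutually inverse.

Both bijections are natural in $S$, since in one direction they just send a
pair to its family $E$.
\end{proof}

\section{Wall-crossing}
\label{sec:wall}

We now determine the sheaves that are both $m$-stable and $(m+1)$-stable. By
twisting, it is enough to treat $m=0$. For a stable sheaf $F$ on $Y$, put
\[
F^\sharp:=\Image\bigl(\theta\colon f^*F\to f^*F(-1)\bigr).
\]

\begin{prop}\label{prop:wall}
Let $F$ be a stable sheaf on $Y$. Up to isomorphism, $F^\sharp$ is the only
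sheaf that is both $0$-stable and $1$-stable and has push-forward $F$. If
$E^-$ is $0$-stable and $E^+$ is $1$-stable with $f_*E^\pm=F$, then there are
exact sequences
\[
0\to T^-\to E^-\to F^\sharp\to0,\qquad
0\to F^\sharp\to E^+\to T^+\to0
\]
with $\dR f_*T^\pm=0$.
\end{prop}

\begin{proof}
As a quotient of $f^*F$, the sheaf $F^\sharp$ has $R_{-1}=R_0=0$. By Lemma
\ref{lem:pull}, the composite
\[
F=f_*f^*F\to f_*F^\sharp\hookrightarrow f_*(f^*F(-1))
\]
is an isomorphism, so $f_*F^\sharp=F$. Also
$\Gamma_1(F^\sharp)\subset f_*f^*F=F$ is torsion free. By Lemma
\ref{lem:stable}, $F^\sharp$ is $0$-stable and $1$-stable.

Let $E$ be $0$-stable or $1$-stable with $f_*E=F$. The maps
$\beta_E\circ\alpha_E$ and $\theta$ agree outside $D$. They lie in
$\Hom(f^*F,f^*F(-1))=\Hom(F,F)$, and $F$ is torsion free, so
\[
\beta_E\circ\alpha_E=\theta .
\]
If $E$ is $0$-stable, then $\alpha_E$ is surjective, so $\beta_E$ maps $E$
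onto $F^\sharp$. If $E$ is $1$-stable, then $\beta_E$ is injective by Lemma
\ref{lem:beta}, so $\Image(\alpha_E)\cong F^\sharp$. If $E$ is both, then
$E\cong F^\sharp$. Finally, $f^*F\to E$ and $f^*F\to F^\sharp$ become
isomorphisms under $\dR f_*$. Hence so do $E^-\to F^\sharp$ and
$F^\sharp\to E^+$, which gives $\dR f_*T^\pm=0$.
\end{proof}

As in \cite{kos}, let $M^{m,m+1}(v)\subset M^H(w^{(m)})$ be the union of the
scheme-theoretic images of the two projections in Theorem \ref{thm:quot}.
Let $\xi_m^\pm$ be the induced morphisms to it. This defines the diagram
\eqref{zigzag}.

\begin{cor}\label{cor:wall}
Statements {\rm(1)} and {\rm(4)} of Theorem \ref{main} hold.
\end{cor}

\begin{proof}
By Proposition \ref{prop:wall}, a closed point $F$ of $M^{m,m+1}(v)$
corresponds to the unique $m$-stable and $(m+1)$-stable sheaf $G$ with
$\Gamma_m(G)=F$, namely $G=F^\sharp(mD)$. The rest is Theorem
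\ref{thm:quot}, since relative Quot schemes commute with base change.
\end{proof}

\section{Moduli space of Gieseker stable sheaves}
\label{sec:gieseker}

\subsection{Gieseker stable sheaves on $Y$}

\begin{cor}\label{cor:Y}
If $v=f^*w$, then $w^{(0)}=w$ and the projection $M^0(v)\to M^H(w)$ is an
isomorphism.
\end{cor}

\begin{proof}
The first claim follows from $f_*\td_X=\td_Y$. Let $F$ be a family of stable
sheaves of class $w$. By Lemma \ref{lem:pull}, $f^*F$ is a family of class
$v$. The kernel of any flat quotient of $f^*F$ of class $v$ is a family of
class $0$, hence zero. So each $S$-point of $M^H(w)$ has exactly one lift to
$\Quot(f^*\cF_0,v)$.
\end{proof}

\subsection{Gieseker stable sheaves on $X$}
Put $H_a:=f^*H-aD$. This class is nef and big for $a=0$ and ample for small
$a>0$. Let $\mu_a$ be the slope defined by $H_a^{n-1}$. Since
$D.H_0^{n-1}=0$, the $\mu_0$-stability of a torsion free sheaf can be tested
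on $X\setminus D=Y\setminus C$. So for $E$ torsion free and any $k$,
\begin{equation}\label{mu0}
E\text{ is $\mu_0$-stable}\iff\Gamma_k(E)\text{ is stable}.
\end{equation}

We use the Bogomolov inequality in the following form
\cite[Theorem 3.2]{lan04}, \cite[Theorem 3.13]{lan21}. If $L$ is a nef
$\mathbb{Q}$-divisor with $L^n>0$, and $G$ has rank $\rho$ and is slope
semistable with respect to $L^{n-1}$, then
\begin{equation}\label{bog}
2\ch_2(G).L^{n-2}\leq c_1(G)^2.L^{n-2}/\rho .
\end{equation}

\begin{prop}\label{prop:pol}
There is $\epsilon_0>0$ such that, for all rational $a,b\in[0,\epsilon_0]$,
every $\mu_a$-semistable sheaf with Chern character $v$ is $\mu_b$-stable.
\end{prop}

\begin{proof}
On $\NS(X)_{\mathbb{R}}=f^*\NS(Y)_{\mathbb{R}}\oplus\mathbb{R}D$ consider the
quadratic forms
\[
Q_a(\gamma):=2(\gamma.H_a^{n-1})^2/H_a^n-\gamma^2.H_a^{n-2}.
\]
The two summands are orthogonal for $Q_0$. The form $Q_0$ is positive
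definite on the first by the Hodge index theorem on $Y$, and
$Q_0(D)=C.H^{n-2}>0$. So there are $\epsilon_1>0$, $c>0$ and a norm such that
$H_a$ is ample for $0<a\leq\epsilon_1$ and, for all real
$a,b\in[0,\epsilon_1]$,
\begin{gather*}
\|\gamma\|^2\leq Q_a(\gamma),\qquad
|\gamma.H_a^{n-1}-\gamma.H_b^{n-1}|\leq c\,|a-b|\,\|\gamma\|,\\
2r/H_a^n\leq c,\qquad (v_1^2/r-2v_2).H_a^{n-2}\leq c .
\end{gather*}
Choose $0<\epsilon_0\leq\epsilon_1$ with $c^3(1+r^4)\epsilon_0^2<1$.

Suppose that $E$ has class $v$ and is $\mu_a$-semistable but not
$\mu_b$-stable. Then $E$ has a filtration with $\mu_b$-semistable factors
$G_1,\dots,G_l$ of non-increasing $\mu_b$-slope, where $l\geq2$ and
$G_1\subset E$. Indeed, take the Harder--Narasimhan filtration or, if $E$ is
$\mu_b$-semistable, a proper saturated subsheaf of the same slope. Let $r_i$
be the rank of $G_i$ and put $\gamma_i:=c_1(G_i)/r_i-v_1/r$, so that
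$\sum r_i\gamma_i=0$. Summing \eqref{bog} over the $G_i$ gives
\[
-\sum r_i\gamma_i^2.H_b^{n-2}\leq(v_1^2/r-2v_2).H_b^{n-2}\leq c .
\]
The largest of the numbers $|\gamma_i.H_b^{n-1}|$ is attained at some
$\gamma\in\{\gamma_1,\gamma_l\}$. Therefore
\begin{equation}\label{norm}
\|\gamma\|^2\leq\sum r_iQ_b(\gamma_i)\leq
c\bigl((\gamma.H_b^{n-1})^2+1\bigr).
\end{equation}

The $\mu_a$-semistability of $E$ and the ordering of the slopes give
\[
\gamma_1.H_a^{n-1}\leq0\leq\gamma_1.H_b^{n-1},\qquad
\gamma_l.H_b^{n-1}\leq0\leq\gamma_l.H_a^{n-1}.
\]
So $u\mapsto\gamma.H_u^{n-1}$ has a zero in $[0,\epsilon_0]$, and hence
$|\gamma.H_u^{n-1}|\leq c\epsilon_0\|\gamma\|$ on this whole interval. On the
other hand, $0<r_i<r$ and coprimality give $|\gamma.H_0^{n-1}|\geq1/r^2$. In
particular $\gamma\neq0$, and \eqref{norm} yields the contradiction
\[
\|\gamma\|^2\leq
c\bigl((\gamma.H_b^{n-1})^2+r^4(\gamma.H_0^{n-1})^2\bigr)
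\leq c^3(1+r^4)\epsilon_0^2\,\|\gamma\|^2<\|\gamma\|^2 .\qedhere
\]
\end{proof}

\begin{prop}\label{prop:X}
For rational $0<\epsilon\leq\epsilon_0$, the scheme $M^{H_\epsilon}(v)$ is
the moduli space of $\mu_0$-stable sheaves with Chern character $v$. For all
large $m$ it is an open and closed subscheme of $M^m(v)$.
\end{prop}

\begin{proof}
Gieseker stability and semistability lie between slope stability and slope
semistability. So by Proposition \ref{prop:pol}, for sheaves of class $v$
both are equivalent to $\mu_0$-stability. This is the first claim.

These sheaves $E$ are bounded, so they are all quotients of one sheaf $V$.
Since $-D$ is $f$-ample, $R_{m-1}(V)=0$ for all large $m$. For such $m$ we
get $R_{m-1}(E)=0$, and every $E$ is $m$-stable by \eqref{mu0}. Hence the
open subscheme of $M^m(v)$ where the universal sheaf is Gieseker
$H_\epsilon$-stable represents the moduli functor of $M^{H_\epsilon}(v)$. It
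is therefore isomorphic to $M^{H_\epsilon}(v)$. Being projective, it is also
closed.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{$m$-stable sheaves for large $m$}
\label{sec:large}

To prove Theorem \ref{extra}, we bound the regularity of $m$-stable sheaves
independently of $m$. We use two further known results.
\begin{itemize}
\item (Flenner \cite[Theorem 7.1.1]{hl}.) There is a very ample multiple $A$
of $H$ such that every $\mu_H$-semistable sheaf of rank $r$ on $Y$ stays
slope semistable on a general intersection of $d\leq n-1$ members of $|A|$.
From now on, degrees and Hilbert polynomials refer to $A$.
\item (A special case of \cite[Theorem 4.4]{lan04}.) Let $P$ be a polynomial
of degree at least two. The slope semistable pure sheaves on $Y$ with Hilbert
polynomial $P+e$, where $e$ ranges over all non-negative integers, form a
bounded family. In particular, only finitely many $e$ occur.
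\end{itemize}
For a sheaf $R$ on $Y$ of dimension at most $d$, put
$e_d(R):=\sum_\eta\length(R_\eta)\deg\overline{\{\eta\}}$, summed over the
points $\eta$ whose closure has dimension $d$. This is the $d$-th difference
of the Hilbert polynomial of $R$. The zero sheaf has dimension $-1$.

\begin{lem}\label{lem:drop}
Let $E$ be a sheaf on $X$ with $\dim R_k(E)\leq d$, where $d\geq0$. Then
$\dim R_{k+1}(E)\leq d$ and
$e_d(R_{k+1}(E))\leq\max\{e_d(R_k(E))-1,\,0\}$.
\end{lem}

\begin{proof}
Work locally, and let $t$ be a nonzero complex linear form in $t_0,t_1$. The
cokernel of $t\colon E(k)\to E(k+1)$ is supported on a section of $p$. So
$t\colon R_k(E)\to R_{k+1}(E)$ is surjective.

It remains to show that the length drops at the generic point $\eta$ of each
$d$-dimensional component of the support of $R_k(E)$. If it does not, then
$t_0$ is an isomorphism near $\eta$. At a general closed point of
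$\overline{\{\eta\}}$, the fibers of $R_k(E)$ and $R_{k+1}(E)$ then have the
same positive dimension. On these fibers,
$\det(\lambda_0t_0+\lambda_1t_1)=0$ for some $(\lambda_0,\lambda_1)\neq0$.
This contradicts surjectivity.
\end{proof}

\begin{lem}\label{lem:bound}
For each $d$ with $-1\leq d\leq n-2$ there is $k_d\geq0$ with the following
property. If $\ch(E)=v$ and $\Gamma_{k_d}(E)$ is stable, then
$\dim R_{k_d}(E)\leq d$.
\end{lem}

\begin{proof}
We use descending induction on $d$. Since $R_0(E)$ is supported on $C$, we
can take $k_{n-2}=0$. Suppose that $k=k_d$ has been found, with $d\geq0$, and
let $E$ have class $v$ with $\Gamma_k(E)$ stable. Then
\[
\ch(\Gamma_k(E))=w^{(k)}+\ch(R_k(E)),\qquad \dim R_k(E)\leq d .
\]
Restrict $\Gamma_k(E)$ to a general intersection of $d$ members of $|A|$. The
result is slope semistable. Its Hilbert polynomial is the $d$-th difference
of that of $\Gamma_k(E)$, so it equals $P+e_d(R_k(E))$, where $P$ has degree
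$n-d\geq2$ and does not depend on $E$. Hence $e_d(R_k(E))\leq N$ for an
integer $N\geq0$ independent of $E$. By Lemma \ref{lem:drop},
$\dim R_{k+N}(E)\leq d-1$. Stability of $\Gamma_{k+N}(E)$ implies that of
$\Gamma_k(E)$, so we can take $k_{d-1}=k+N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{extra}]
Put $m_0=k_{-1}+1$, and let $m\geq m_0$. By Lemmas \ref{lem:stable},
\ref{lem:bound} and \ref{lem:reg}(1), a sheaf $E$ of class $v$ is $m$-stable
as soon as $\Gamma_m(E)$ is stable. So $(m+1)$-stability implies
$m$-stability. The images of the projective schemes $M^m(v)$ in $M^{m_0}(v)$
thus form a decreasing chain of closed subsets, which becomes stationary.

Hence for large $m$, every $m$-stable sheaf $E$ of class $v$ is $k$-stable
for all $k\geq m$. Its torsion subsheaf $T$ then has $\Gamma_k(T)=0$ for all
$k\geq m$, so $T=0$ because $-D$ is $f$-ample. By \eqref{mu0}, $E$ is
$\mu_0$-stable. The open embedding of Proposition \ref{prop:X} is therefore
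surjective.
\end{proof}

\end{document}
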